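# All-loop correlations among the leptonic dipole observables of supersymmetric vectorlike generations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vectorlike leptons and their superpartners contribute to nine dipole observables: the decays $\mu\to e\gamma$, $\tau\to\mu\gamma$, $\tau\to e\gamma$, and the electric and magnetic moments of $e,\mu,\tau$. We determine in closed form which combinations of values are possible. For $n$ vectorlike generations, the chirally enhanced dipole matrix is a flavor-universal term plus a matrix of rank $n$. This holds at every loop order and for arbitrary mixing, with corrections of second order in the light lepton masses. We derive the resulting necessary and sufficient conditions on the observables. They are a cubic identity and three inequalities for $n=1$, a single inequality for $n=2$, and no condition for $n\ge3$. For $n=1$ we also obtain an optimal inequality that contains only measurable quantities. It implies $|d_\mu|\lesssim3.4\times10^{-24}\,e\,$cm if both radiative tau decays have branching ratios above $10^{-9}$. The product of these two branching ratios is bounded by $\mu\to e$ conversion, and the one-loop size of the dipole matrix is related to $h\to\gamma\gamma$.

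## 1 Introduction

The dipole interactions of the charged leptons are among the most sensitive probes of physics beyond the standard model. The present limits include $\mathcal B(\mu\to e\gamma)<1.5\times10^{-13}$ [2], $\mathcal B(\tau\to\mu\gamma)<4.2\times10^{-8}$ and $\mathcal B(\tau\to e\gamma)<3.3\times10^{-8}$ [3]. The electric dipole moment (EDM) of the electron obeys $|d_e|<4.1\times10^{-30}\,e\,$cm [4], and a muon EDM search aims at $6\times10^{-23}\,e\,$cm [5]. A vectorlike generation that mixes with the known leptons affects all of these. Aboubrahim, Ibrahim, Itani and Nath [1] studied the resulting correlations in the supersymmetric case through one-loop benchmarks and scans.

Several analytic results are known without superpartners.

- The chirally enhanced one-loop dipole matrix factorizes into a left-handed and a right-handed mixing vector, and it is tied to the Higgs couplings [6–9].
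- Crivellin, Hoferichter and Schmidt-Wellenburg [10] used factorization to relate $\mu\to e\gamma$ to $\Delta a_e\Delta a_\mu$.
- Daberstiel et al. [11] gave the leading non-enhanced terms and surveyed the three-flavor correlations.
- Möhling [12] computed the two-loop Yukawa corrections.
- Heavy Higgs loops were added in [13].

In other settings, Davidson [14] noted that a hierarchical dipole matrix can forbid one of the radiative tau decays, and Ibarra and Simonetto [15] bounded their product in supersymmetric models.

Here we determine the full set of allowed values of the nine observables, for any number of generations and with all superpartner loops included. The tool is the spurion method familiar from minimal flavor violation [16], applied around the point where the light leptons are massless. To our knowledge the three-flavor conditions (10) and (13), their sufficiency, and the optimal bounds (12) and (15) are new.

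Section 2 describes the model, and section 3 derives the form of the dipole matrix. Section 4 gives the correlations among the nine observables. Section 5 relates them to the $Z$ and Higgs couplings. Numerical consequences are in section 6 and conclusions in section 7. Appendices A and B complete the derivations.

## 2 Description of the model

We take the model of [1] and allow $n$ vectorlike generations. The light superfields are the doublets $\psi_j$ and the singlets $e^c_i$, with $i,j=1,2,3$ for $e,\mu,\tau$. Each vectorlike generation consists of a sequential family $(\psi_4,\ell_4^c,\nu_4^c)$ and a mirror family $(\chi^c,E,N)$. The superpotential is

$$
W=y_{ij}H_1\psi_je^c_i+\chi^c_a(f_3)_{aj}\psi_j+e^c_i(f_4)_{ia}E_a+W', \tag{1}
$$

where $a=1,\dots,n$. The term $W'$ contains no light leptons and is otherwise arbitrary. We neglect the couplings of the light right-handed neutrinos, which are tiny in [1].

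With rows $(e_{iR},E_R,\ell_{4R})$ and columns $(e_{jL},E_L,\ell_{4L})$, the charged mass matrix is

$$
M=\begin{pmatrix}yv_1&f_4&0\\ f_3&m_E&h_6\\ 0&h_7&m_G\end{pmatrix}. \tag{2}
$$

The entries $yv_1$, $m_E$ and $m_G$ come from the Higgs vacuum values, normalized to $v_1^2+v_2^2=v^2=(174\ {\rm GeV})^2$. The other entries are gauge invariant masses. We assume that the lower right block is invertible.

We also assume that $y$, $f_3$ and $f_4$ are the only sources of light lepton flavor breaking. This holds if the soft terms are blind to light flavor at some scale, as in the supergravity benchmarks of [1], and it is preserved by renormalization. The soft terms of the heavy fields, the gaugino masses, $\mu$, $\tan\beta$ and all CP phases are unrestricted. Sections 3 and 4 use only this symmetry structure, so they also apply without supersymmetry.

Integrating out the heavy fields at the scale $m_Z$ leaves a mass term $\bar\ell_{iR}m_{ij}\ell_{jL}$ and a dipole term $C_{ij}\bar\ell_{iR}\sigma^{\mu\nu}\ell_{jL}F_{\mu\nu}$. In the mass basis, and up to sign conventions, the observables are [10]

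$$
\begin{gathered}
A_i\equiv\Delta a_i+\frac{2im_id_i}{e}=\frac{4m_i}{e}C_{ii},\\
\mathcal B(\ell_j\to\ell_i\gamma)=\frac{m_j^3}{4\pi\Gamma_j}S_{ij},\qquad S_{ij}=|C_{ij}|^2+|C_{ji}|^2 .
\end{gathered}\tag{3}
$$

Our all-loop statements concern $C$ at $m_Z$. Evolution to the lepton masses adds known QED corrections, chiefly a factor $1-(4\alpha/\pi)\ln(m_Z/m_j)$ [17]. These should be removed from the data in a precise test. They are at the 10% level and are omitted from the numbers below.

## 3 Analysis of the dipole matrix with inclusion of vectorlike leptons

We show that at every order of perturbation theory there is a complex number $c_0$ such that

$$
C=c_0\,m+\hat C+O(m^2),\qquad \operatorname{rank}\hat C\le n . \tag{4}
$$

The one condition is that the $n\times n$ matrix $K$ in (5) be invertible, which is the case of chiral enhancement. Without this condition (4) holds with $\operatorname{rank}\hat C\le2n$. No expansion in $f_3$, $f_4$ or the inverse heavy masses is made. The claim is trivial for $n\ge3$, so let $n\le2$.

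The theory is invariant under $U(3)_R\times U(3)_L$, acting on $e^c_i$ and $\psi_j$, if $y$, $f_3$ and $f_4$ are transformed as well. We normalize the light fields with Hermitian square roots of their kinetic matrices. Then $m$ and $C$ both transform like $y$.

Choose $n$-dimensional subspaces of the right-handed and left-handed flavor spaces that contain the columns of $f_4$ and of $f_3^\dagger$. Label them $\parallel$ and their orthogonal complements $\perp$. The subgroup
$$\mathcal H=U(3-n)_R\times U(3-n)_L$$
acting on the complements leaves $f_3$ and $f_4$ unchanged.

Next we trade $y$ for $m$. At tree level the light masses vanish when the Schur complement $yv_1-f_4Zf_3$ of (2) vanishes, where $Z$ is a block of the inverse heavy mass matrix. To first order around this point, $m$ is the Schur complement multiplied on both sides by positive normalization matrices. The map $y\mapsto m$ is therefore locally invertible, and it remains so order by order in the loop expansion.

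It follows that, at fixed $f_3$ and $f_4$, the matrix $C$ is an $\mathcal H$-covariant function of $m$. Being a matching coefficient, it has no infrared singularities and can be expanded in powers of $m$ and $m^\dagger$.

The four blocks of $m$ carry four different pairs of charges under the two $U(1)$ factors of $\mathcal H$:

| block | $\parallel\parallel$ | $\perp\parallel$ | $\parallel\perp$ | $\perp\perp$ |
|---|---|---|---|---|
| charges | $(0,0)$ | $(1,0)$ | $(0,-1)$ | $(1,-1)$ |

The blocks of $m^\dagger$ carry the opposite charges, and the $\perp\perp$ block is an irreducible representation. Schur's lemma therefore gives

$$
\begin{aligned}
C_{\parallel\parallel}&=K+O(m),& C_{\parallel\perp}&=a\,m_{\parallel\perp}+O(m^2),\\
C_{\perp\parallel}&=m_{\perp\parallel}\,b+O(m^2),& C_{\perp\perp}&=c_0\,m_{\perp\perp}+O(m^2),
\end{aligned}\tag{5}
$$

with $n\times n$ matrices $K,a,b$ and a number $c_0$.

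The $\perp\perp$ block of $C'=C-c_0m$ is thus $O(m^2)$. Setting it to zero leaves a matrix of rank at most $2n$. If $K$ is invertible, we instead replace it by $C'_{\perp\parallel}(C'_{\parallel\parallel})^{-1}C'_{\parallel\perp}$. This is also $O(m^2)$, and the resulting matrix has rank $n$. This proves (4).

The constant $c_0$ is the dipole moment per unit mass of a lepton that does not mix. It contains the usual chargino and neutralino loops, and two-loop diagrams with closed loops of heavy leptons. The non-enhanced terms $a$ and $b$ do not raise the rank.

For $n=1$ the remainder can be made explicit. Let $\rho\propto f_4$ and $\lambda\propto f_3^\dagger$ be the two mixing vectors. At second order the charges allow three new structures: $m_{\perp\parallel}m_{\parallel\perp}$, $m_{\perp\perp}(m_{\parallel\perp})^\dagger$ and $(m_{\perp\parallel})^\dagger m_{\perp\perp}$. Hence

$$
\begin{aligned}
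C={}&c_0m+\kappa\,\rho\lambda^\dagger+\kappa_R\,\rho\rho^\dagger m+\kappa_L\,m\lambda\lambda^\dagger\\
&+\kappa_2\,m\lambda\rho^\dagger m+\kappa_3\,mm^\dagger\rho\lambda^\dagger+\kappa_4\,\rho\lambda^\dagger m^\dagger m+O(m^3),
\end{aligned}\tag{6}
$$

with flavor-independent coefficients. The one-loop result of [11] and the two-loop result of [12] have this form. For $\kappa\neq0$ it can be rearranged as

$$
\begin{aligned}
C-c_0m={}&\kappa\Big(\rho+\frac{\kappa_Lm\lambda+\kappa_3mm^\dagger\rho}{\kappa}\Big)\Big(\lambda^\dagger+\frac{\kappa_R\rho^\dagger m+\kappa_4\lambda^\dagger m^\dagger m}{\kappa}\Big)\\
&+\Big(\kappa_2-\frac{\kappa_L\kappa_R}{\kappa}\Big)m\lambda\rho^\dagger m+O(m^3).
\end{aligned}\tag{7}
$$

The first term has rank one. The second changes $C_{ij}$ by the leading term of $C_{ji}$ times a factor of modulus

$$
\epsilon_{ij}=m_im_j\left|\frac{\kappa_2}{\kappa}-\frac{\kappa_L\kappa_R}{\kappa^2}\right| . \tag{8}
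$$

Because $S_{ij}$ is symmetric, this is a relative correction to each observable, apart from accidental cancellations in the first term.

For the $W$, $Z$ and Higgs loops with $m_E\sim v$, power counting gives $\epsilon_{ij}\sim m_im_j/v^2\lesssim10^{-4}$. Light superpartners at large $\tan\beta$ can enhance $\kappa_L$ and $\kappa_R$. If this makes $\epsilon_{ij}$ of order one, only the rank-two statement survives. If $f_3$ or $f_4$ vanishes, (6) again gives rank at most one.

## 4 Correlation of $\mathcal B(\ell_j\to\ell_i\gamma)$ with the EDMs and $g-2$

In the mass basis the term $c_0m$ affects only the diagonal. We drop the remainder in (4) and write
$$q_i=C_{ii}-c_0m_i,\qquad p_i=|q_i|^2 .$$

*One generation.* Complex numbers $q_i$ and nonnegative numbers $S_{ij}$ arise from a matrix of rank at most one if and only if

$$
S_{ij}\ge2|q_iq_j|\quad\text{for all } i<j, \tag{9}
$$

$$
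S_{12}S_{13}S_{23}+4p_1p_2p_3=p_1S_{23}^2+p_2S_{13}^2+p_3S_{12}^2 . \tag{10}
$$

To see necessity, write $\hat C_{ij}=\xi_i\zeta_j$ and set $P_i=|\xi_i|^2$ and $Q_i=|\zeta_i|^2$. Then

$$
\Sigma\equiv\begin{pmatrix}2p_1&S_{12}&S_{13}\\ S_{12}&2p_2&S_{23}\\ S_{13}&S_{23}&2p_3\end{pmatrix}=PQ^T+QP^T .
$$

The inequality of arithmetic and geometric means gives (9). The matrix $\Sigma$ has rank at most two, and $\det\Sigma=0$ is (10). Sufficiency is proved in appendix A.

The pairwise condition (9) is the form taken by the relation of [10] when both chiralities and all phases are kept. The identity (10) involves all three flavors. In the variables $u_{ij}=S_{ij}/(2|q_iq_j|)$ it is Cayley's cubic surface,
$$u_{12}^2+u_{13}^2+u_{23}^2=1+2u_{12}u_{13}u_{23}.$$
The phases of the $q_i$ are unconstrained.

By (9), $p_3(S_{12}^2-4p_1p_2)\ge0$. Inserting this in (10) gives

$$
p_1S_{23}^2+p_2S_{13}^2\le S_{12}S_{13}S_{23}. \tag{11}
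$$

*Elimination of the universal term.* The constant $c_0$ depends on the superpartner spectrum, but it cancels in the difference $C_{22}/m_\mu-C_{11}/m_e$. Let
$$r=\frac{S_{13}}{S_{23}}=\frac{\mathcal B(\tau\to e\gamma)}{\mathcal B(\tau\to\mu\gamma)}$$
be finite and nonzero. Then (11) reads $p_1/r+p_2r\le S_{12}$, and the Cauchy–Schwarz inequality gives

$$
\left|\frac{q_2}{m_\mu}-\frac{q_1}{m_e}\right|^2\le\Big(\frac{p_1}{r}+p_2r\Big)\Big(\frac{r}{m_e^2}+\frac1{r\,m_\mu^2}\Big)\le S_{12}\Big(\frac{r}{m_e^2}+\frac1{r\,m_\mu^2}\Big).
$$

Using (3), we obtain

$$
\boxed{\;\left|A_\mu-\frac{m_\mu^2}{m_e^2}A_e\right|^2\le\frac{16\,\Gamma_\mu}{\alpha\,m_\mu}\,\mathcal B(\mu\to e\gamma)\left[\frac{m_\mu^2}{m_e^2}\,r+\frac1r\right].\;} \tag{12}
$$

No parameter of the model appears here. The bound is optimal for any three positive values of the $S_{ij}$. To attain it, take $q_3=0$, and choose $q_1,q_2$ real and of opposite sign so that both inequalities above are equalities. These values satisfy (9) and (10).

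*Two generations.* The $q_i$ and $S_{ij}$ arise from a matrix of rank at most two if and only if

$$
|q_1|S_{23}+|q_2|S_{13}+|q_3|S_{12}+\sqrt{2S_{12}S_{13}S_{23}}\;\ge\;2|q_1q_2q_3| . \tag{13}
$$

The inequality is trivial if some $q_i$ vanishes. Otherwise put $N_{ij}=\hat C_{ij}/|q_iq_j|^{1/2}$, so that $|N_{ii}|=1$ and $|N_{ij}|+|N_{ji}|\le2\sqrt{u_{ij}}$.

A null vector $w$ of $N$ obeys $|w_i|\le\sum_{j\ne i}|N_{ij}||w_j|$. Multiplying by $|w_i|$ and summing gives

$$
\sum_i|w_i|^2\le2\sum_{i<j}\sqrt{u_{ij}}\,|w_i||w_j| .
$$

The symmetric matrix with zero diagonal and off-diagonal entries $\sqrt{u_{ij}}$ therefore has an eigenvalue $t\ge1$. Its characteristic equation yields

$$
1=\frac{u_{12}+u_{13}+u_{23}}{t^2}+\frac{2\sqrt{u_{12}u_{13}u_{23}}}{t^3}\le u_{12}+u_{13}+u_{23}+2\sqrt{u_{12}u_{13}u_{23}},
$$

which is (13). Sufficiency is again proved in appendix A.

Thus two generations cannot give non-universal moments to all three leptons without a definite minimum of flavor violation. By section 3, (13) also holds for one generation when there is no chiral enhancement.

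*Three or more generations.* The rank condition is empty, and no relation among the nine observables follows.

At the end of section 5 we show that every sufficiently small matrix of rank at most $n$ occurs in the model at $m=0$. Apart from restrictions on overall size, these conditions are therefore complete.

## 5 Correlation with the $Z$ and Higgs couplings and with $h\to\gamma\gamma$

In this section $n=1$, and we work at zeroth order in the light masses, where $C=\kappa\rho\lambda^\dagger$. We normalize $\rho_i$ and $\lambda_i$ to be the tree-level admixtures of the mirror fields $E_R$ and $E_L$ in the light leptons. The flavor changing $Z$ couplings are then $-\rho_i\rho_j^*/2$ and $\lambda_i\lambda_j^*/2$, in units of $g/\cos\theta_W$.

Multiplying out $S_{i3}=|\kappa|^2(|\rho_i\lambda_3|^2+|\rho_3\lambda_i|^2)$ gives the sum rule

$$
S_{13}S_{23}=|\kappa|^2|\rho_3\lambda_3|^2S_{12}+|\kappa|^4\left(|\lambda_3|^4|\rho_1\rho_2|^2+|\rho_3|^4|\lambda_1\lambda_2|^2\right). \tag{14}
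$$

Define $\theta_\tau^2=|\rho_3|^2+|\lambda_3|^2$, which is measured in $Z\to\tau\tau$. Define also $T=|\rho_1\rho_2|^2+|\lambda_1\lambda_2|^2$, which is measured in $\mu\to e$ conversion. Since $|\lambda_3|^4+2|\rho_3\lambda_3|^2+|\rho_3|^4=\theta_\tau^4$, we find

$$
S_{13}S_{23}\le|\kappa|^4\theta_\tau^4\,\max\left(T,\ \frac{S_{12}}{2|\kappa|^2}\right). \tag{15}
$$

Equality holds for $\rho_3=\lambda_1=\lambda_2=0$. In that case $\mu\to e\gamma$ vanishes at this order while both tau decays remain, so conversion is the relevant constraint.

It remains to find $\kappa$. We compute it at one loop when the superpartners and the extra Higgs bosons are heavy. Extend $\rho$ and $\lambda$ to unit vectors whose components 4 and 5 refer to the heavy charged leptons. Put $z_a=\rho_a^*m_a\lambda_a$ for $a=4,5$, and let $\eta_a$ be the complex Higgs coupling of lepton $a$ in units of the standard value for its mass.

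Appendix B gives, for arbitrary mixing, $\kappa=eF/(64\pi^2v^2)$ with

$$
F=\sum_{a=4,5}\left\{\Big[\frac{z_a}{2}+m_E(\eta_a-1)\Big]G_h\Big(\frac{m_a^2}{m_h^2}\Big)-z_aG_Z\Big(\frac{m_a^2}{m_Z^2}\Big)\right\}+F_W . \tag{16}
$$

When the heavy leptons are well above the boson masses, $G_h\to1$, $G_Z\to1/2$ and $F_W\to m_E$. Since $z_4+z_5=m_E$,

$$
F\to m_E(\eta-1),\qquad \eta=\eta_4+\eta_5 . \tag{17}
$$

For weak mixing, $\eta=2m_Em_G/(m_Em_G-h_6h_7)$. The limit $\eta\to0$ reproduces the known dimension-six result [6,7]. The regime of [1], with $|h_6h_7|\ll|m_Em_G|$, has $\eta\simeq2$ and hence the opposite sign of $F$.

The same $\eta$ fixes the diphoton rate through the Higgs low-energy theorem [18]:

$$
R_{\gamma\gamma}=\Big(1+\frac{4\,{\rm Re}\,\eta}{3\mathcal A_{\rm SM}}\Big)^2+\Big(\frac{2\,{\rm Im}\,\eta}{\mathcal A_{\rm SM}}\Big)^2,\qquad \mathcal A_{\rm SM}\simeq-6.49 . \tag{18}
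$$

Thus for $m_E\ne0$ the asymptotic form factor vanishes only at $\eta=1$, where $R_{\gamma\gamma}=0.63$.

We can now prove the converse promised in section 4. Given a matrix of rank at most $n$, take its singular value decomposition, and couple one vectorlike generation to each pair of singular vectors. With a block-diagonal heavy sector, the one-loop contributions at $m=0$ add.

For weak mixing one has
$$\rho=-\frac{m_Gf_4}{m_Em_G-h_6h_7},\qquad \lambda^\dagger=-\frac{m_Gf_3}{m_Em_G-h_6h_7},$$
and $F\ne0$ for generic heavy masses. Varying the size and phase of $f_3$ and $f_4$ therefore produces any sufficiently small singular values.

## 6 Numerical analysis

The numbers in this section are direct evaluations of the formulas above, using the limits quoted in section 1. For one generation they assume $\epsilon_{ij}\ll1$.

Since $16\Gamma_\mu/(\alpha m_\mu)=6.2\times10^{-15}$, the bound (12) becomes

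$$
\left|A_\mu-\frac{m_\mu^2}{m_e^2}A_e\right|\lesssim3.1\times10^{-14}\sqrt{4.3\times10^4\,r+1/r}\,. \tag{19}
$$

Suppose that both radiative tau decays have branching ratios above $10^{-9}$. Then $1/42<r<33$, and the right-hand side is below $3.7\times10^{-11}$. The imaginary part, combined with the electron EDM limit, gives
$$|d_\mu|\lesssim3.4\times10^{-24}\,e\,{\rm cm}.$$
This is about eighteen times below the planned sensitivity. A muon EDM signal together with both tau decays would therefore exclude a single chirally enhanced generation, whatever the size of the universal supersymmetric contribution.

Let $\hat A_i=4m_iq_i/e$ be the non-universal part of each moment. Then (11) implies

$$
\mathcal B(\tau\to e\gamma)\le6.2\times10^{-15}\,\frac{\mathcal B(\mu\to e\gamma)\,\mathcal B(\tau\to\mu\gamma)}{|\hat A_\mu|^2}. \tag{20}
$$

A non-universal muon EDM of $6\times10^{-23}\,e\,$cm corresponds to $|\hat A_\mu|\ge6.4\times10^{-10}$ and forces $\mathcal B(\tau\to e\gamma)\lesssim10^{-16}$.

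The inequality (20) also explains a feature of Table 3 of [1], where $\mathcal B(\tau\to e\gamma)$ fell to $6\times10^{-23}$ when $\Delta a_\mu$ was raised to $2.2\times10^{-9}$. With the other entries of that table held fixed, no choice of parameters obeying the rank-one form could raise it above $3\times10^{-19}$.

For $\mu\to e$ conversion in gold, $Z$ exchange gives [19]

$$
\mathcal B(\mu\to e)_{\rm Au}=\frac{2G_F^2m_\mu^5}{\Gamma_{\rm capt}}\left[V^{(n)}-(1-4\sin^2\theta_W)V^{(p)}\right]^2T\simeq8.0\,T, \tag{21}
$$

with $V^{(p)}=0.0974$, $V^{(n)}=0.146$ and $\Gamma_{\rm capt}=1.31\times10^7\,{\rm s}^{-1}$. The limit $7\times10^{-13}$ [20] then requires $\sqrt T\lesssim3\times10^{-7}$. The dipole amplitude allowed by $\mu\to e\gamma$ changes this by about 3% at most.

For $|F|\gtrsim3$ GeV this limit on $T$ exceeds the second argument of the maximum in (15). We obtain

$$
\sqrt{\mathcal B(\tau\to\mu\gamma)\,\mathcal B(\tau\to e\gamma)}\lesssim5\times10^{-10}\left(\frac{|F|}{174\ {\rm GeV}}\right)^2\frac{\theta_\tau^2}{10^{-3}} . \tag{22}
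$$

Superpartners enter this bound only through $F$, as long as tree-level $Z$ exchange dominates the conversion rate.

Placing both tau modes at their present limits requires $|F|^2\theta_\tau^2$ to be about eighty times the reference value in (22). Rates of that size were reported for one benchmark in [1]. In comparing with them, note that the rate formulas printed there differ from (3) by the omission of a factor $e^2$ and, for the tau, of its leptonic branching fraction.

Finally, consider two generations, with $|\hat A_e|=3\times10^{-13}$ and $|\hat A_\mu|=6.4\times10^{-10}$. Then (13) gives $|\hat A_\tau|\lesssim5\times10^{-8}$.

## 7 Conclusion

We have determined the correlations that vectorlike generations impose on the nine leptonic dipole observables. They follow from the rank property (4), which holds at all loop orders and for arbitrary mixing. One chirally enhanced generation gives the conditions (9) and (10), two give (13), and three give none. Each set of conditions is necessary and sufficient for the corresponding rank.

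The derivation requires soft terms that introduce no new flavor directions, and it neglects terms of second order in the light lepton masses. Within these limits, the optimal inequality (12) tests the one-generation model using measured quantities alone. The bound (22) scales as the square root of the conversion rate, so the coming $\mu\to e$ conversion experiments will tighten it directly.

## Appendix A: Sufficiency of the correlation conditions

*Rank one.* Assume (9) and (10). The symmetric matrix $\Sigma$ of section 4 has nonnegative entries and zero determinant. The product of its other two eigenvalues is the sum of its principal $2\times2$ minors, which is nonpositive by (9).

By the Perron–Frobenius theorem, the largest eigenvalue is nonnegative and has an eigenvector with nonnegative components. Hence
$$\Sigma=UU^T-VV^T$$
with real vectors $U,V$ and $U_i\ge0$. The diagonal entries give $U_i^2-V_i^2=2p_i\ge0$.

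The vectors $P=(U+V)/\sqrt2$ and $Q=(U-V)/\sqrt2$ are therefore nonnegative, and $\Sigma=PQ^T+QP^T$. The matrix
$$\hat C_{ij}=e^{i\arg q_i}\sqrt{P_iQ_j}$$
has rank at most one and reproduces the given $q_i$ and $S_{ij}$.

*Rank two.* If some $q_i$ vanishes, the upper triangular matrix with diagonal $q_i$ and entries $\sqrt{S_{ij}}$ is singular and has the required properties.

Otherwise define a real matrix $N(\phi)$ with unit diagonal and

$$
N_{ij}=-\sqrt{2u_{ij}}\cos\phi,\qquad N_{ji}=-\sqrt{2u_{ij}}\sin\phi\qquad(i<j).
$$

At $\phi=0$ it is triangular, with determinant 1. At $\phi=\pi/4$ its determinant is
$$1-u_{12}-u_{13}-u_{23}-2\sqrt{u_{12}u_{13}u_{23}},$$
which is nonpositive by (13). So $N(\phi)$ is singular for some $\phi\in(0,\pi/4]$. At that value, $\hat C_{ij}=e^{i\arg q_i}|q_iq_j|^{1/2}N_{ij}$ has rank at most two and reproduces the given $q_i$ and $S_{ij}$.

## Appendix B: Interactions that enter the one-loop form factor

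In the mass basis $M={\rm diag}(0,0,0,m_4,m_5)$ and $m_E=\rho^\dagger M\lambda=z_4+z_5$. The projectors onto $SU(2)$ doublets are
$$\Pi_L=1-\lambda\lambda^\dagger,\qquad \Pi_R=\rho\rho^\dagger,$$
and the $Z$ couplings are $(g/\cos\theta_W)(\sin^2\theta_W-\Pi_{L,R}/2)$.

The light Higgs boson couples as $-h\,\bar\ell_RY\ell_L/(\sqrt2v)+{\rm h.c.}$ Here $Y$ is the part of $M$ that connects doublets with singlets:

$$
Y=(1-\Pi_R)M\Pi_L+\Pi_RM(1-\Pi_L)=M-\rho\rho^\dagger M-M\lambda\lambda^\dagger+2m_E\rho\lambda^\dagger .
$$

For light $i,j$ and heavy $a$ this gives

$$
\begin{gathered}
Y_{ia}=\rho_i(2m_E\lambda_a^*-m_a\rho_a^*),\qquad Y_{aj}=(2m_E\rho_a-m_a\lambda_a)\lambda_j^*,\\
\eta_a=\frac{Y_{aa}}{m_a}=1-|\rho_a|^2-|\lambda_a|^2+\frac{2m_E\rho_a\lambda_a^*}{m_a}.
\end{gathered}
$$

For massless external leptons only the chirality-flipping terms of the general one-loop formulas [10,13] survive. With $W_{L,R}$ the $W$ couplings in units of $g/\sqrt2$, they read

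$$
\begin{aligned}
\frac{64\pi^2v^2}{e}\,C_{ij}={}&\sum_a\frac{Y_{ia}Y_{aj}}{2m_a}\,G_h\Big(\frac{m_a^2}{m_h^2}\Big)+\sum_a(\Pi_R)_{ia}m_a(\Pi_L)_{aj}\,G_Z\Big(\frac{m_a^2}{m_Z^2}\Big)\\
&-\sum_\nu(W_R)_{i\nu}m_\nu(W_L)_{\nu j}\,G_W\Big(\frac{m_\nu^2}{m_W^2}\Big),
\end{aligned}
$$

where

$$
\begin{gathered}
G_h(x)=\frac{x(x^2-4x+3+2\ln x)}{(x-1)^3},\qquad G_Z(x)=\frac{x^3+3x-4-6x\ln x}{2(x-1)^3},\\
G_W(x)=\frac{x^3-12x^2+15x-4+6x^2\ln x}{(x-1)^3}.
\end{gathered}
$$

The couplings above give

$$
\frac{Y_{ia}Y_{aj}}{m_a}=\rho_i\lambda_j^*\left[z_a+2m_E(\eta_a-1)\right],\qquad (\Pi_R)_{ia}m_a(\Pi_L)_{aj}=-\rho_i\lambda_j^*z_a ,
$$

which are the Higgs and $Z$ terms of (16).

The $W$ term is proportional to $\rho_i\lambda_j^*$ by section 3, and its coefficient defines $F_W$. The right-handed current connects $E_R$ only to its neutral partner, and the masses $f_3,h_6$ are common to both members of a doublet. Therefore

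$$
\sum_\nu(W_R)_{i\nu}m_\nu(W_L)_{\nu j}=\rho_i(\rho^\dagger M\Pi_L)_j=-m_E\rho_i\lambda_j^* .
$$

Since $G_W\to1$ at large argument, $F_W\to m_E$ for heavy neutral leptons.

If the neutral singlets decouple, there is a single massive neutral state, with $m_\nu^2=|h_6|^2+f_3f_3^\dagger$. In that case $F_W=m_EG_W(m_\nu^2/m_W^2)$ for any value of this mass.
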